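# Verifiable blind quantum computing over 50 km without improving the trapped-ion hardware

Claude

*Autonomous unpublished manuscript*

**Abstract.** A client who can only measure photons can delegate a quantum computation, keep it secret and check the answer. For a trapped-ion server 50 km away and a five-qubit linear graph, van Dam *et al.* found that their baseline hardware fails 51% of test rounds, whereas the protocol tolerates 25%. They proposed improvements to five hardware parameters. We show analytically that none of these is needed. We give a composably secure protocol that calibrates itself from its hidden test rounds and needs no noise model. With two ions and the unchanged baseline parameters, it reaches a security error of $10^{-6}$ in 17,000 rounds, which take less than four hours on average. Among clients that treat the computation as a black box, the protocol works whenever any protocol does, and its round count for deterministic computations is optimal up to a constant factor. For arbitrary graphs of bounded degree we give a second model-free protocol, whose round count is independent of the graph size. Under local noise it tolerates any probability of a faulty round below the optimal value 1/2, whatever the inherent error of the algorithm.

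## 1 Introduction

Most users will reach quantum computers through a network, and many will not want to trust the operator. Blind quantum computing hides the client's computation from the server [2], even if the client can do no more than measure photons [3]. Traps [4] or stabiliser tests [5] make the result verifiable as well.

Honest noise also triggers these tests. The protocol of Leichtle *et al.* [6] therefore interleaves test and computation rounds and takes a majority vote. For an algorithm with inherent error $p$, its analysis needs the fraction of corrupted rounds to stay below
$$\frac{1-2p}{2-2p}.\tag{1}$$
On a two-colourable graph with $p=0$, this allows 25% of tests to fail. More general tests remove the dependence on the colouring but retain (1) [7]. The protocol has been demonstrated with trapped ions in the laboratory [8].

Van Dam *et al.* [1] asked what is needed to run it over 50 km on a five-qubit linear graph. Their simulated baseline fails 51% of tests. Their cheapest remedy triples the server efficiency, doubles the coherence time and lowers the gate errors three- to fourfold.

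Later work optimised the number of rounds below the same threshold [9], proposed different photonic hardware [10], treated observable estimation when the noise is smaller than the target accuracy [11], and inferred noise parameters from test rounds [12]. Closest to ours is verifiable blind probabilistic error cancellation, due to Yang, Kashefi and Ollivier [13]. It goes beyond a fixed threshold by inverting a reference noise model. That model must be supplied in advance, and acceptance requires the server's errors to stay close to it.

Here the correction is computed from the tests of the same run. Any change in the server's behaviour then enters the calibration and the computation alike. With this approach, we

1. give a protocol that needs no noise model and tolerates drift (Theorem 1), and prove that **the baseline hardware of [1] suffices**, with explicit security error and running time (Theorem 2);
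2. determine the exact requirement for this benchmark, with a matching lower bound on the number of rounds (Theorem 3);
3. raise (1) to the optimal value $1/2$ for every $p<1/2$, for local noise on any graph of bounded degree, with a number of rounds independent of the graph size (Theorem 4).

Several ingredients are known. We take general stabiliser tests from [7], tests without dummy qubits from [14], hidden insertion of $Z$ errors from [13], and two-ion operation from [8]. Dividing by measured Pauli eigenvalues is standard on trusted devices [15]. Theorem 4 adapts the noise inversion of Xie *et al.* [16], who assume a trusted error sampler and a total error rate below $1/2$. Our sampler is in the spirit of [17], and our inversion holds against a server that changes its noise at will.

Section 2 describes the setup and section 3 the results. Section 4 contains the proofs for the linear graph, and section 5 lists open problems. The appendices treat larger graphs.

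## 2 Setup

As in [1], a trapped-ion server is linked to a measurement-only client by 50 km of fibre. The graph $G$ is a line on $V=\{1,\dots,n\}$, and the benchmark has $n=5$.

The graph state $|G\rangle$ has stabilisers $K_v=X_v\prod_{u\sim v}Z_u$ and $K_S=\prod_{v\in S}K_v$. We identify subsets of $V$ with bit strings, added modulo 2, and write
$$\chi_S(e)=(-1)^{|S\cap e|},\qquad Z^e=\prod_{v\in e}Z_v,\qquad \sigma(\alpha)=X\cos\alpha+Y\sin\alpha .$$
We also write $Z(\alpha)=\mathrm{diag}(1,e^{i\alpha})$, and $\Theta$ for the eight multiples of $\pi/4$.

### 2.1 Computation and test rounds

The computation is specified by secret angles $\phi_v\in\Theta$. Its measurement pattern measures $\sigma(\phi'_v)$ on vertex $v$, with outcome bit $s_v$, where
$$\phi'_v=(-1)^{s_{v-1}}\phi_v+\pi s_{v-2},\qquad s_0=s_{-1}=0 .$$
The output is $y=(-1)^{s_n}$. Let $f(a)$ be the mean of $y$ when the pattern is run on $Z^a|G\rangle$. The client wants $f(\emptyset)$. For a decision problem, $|f(\emptyset)|\ge1-2p$ and the answer is its sign.

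Call $S\subseteq V$ a *path* if it contains $1$ and $n$ and never omits two adjacent vertices. Let $M$ be the number of paths. For $n=5$ there are five, with stabilisers
$$-YXXXY,\quad -XIYXY,\quad YYIYY,\quad -YXYIX,\quad XIXIX .$$

In each round the client tosses a fair coin and sets target angles $\alpha_v$ as follows.

- **Computation round.** Draw $a,U\subseteq V$ uniformly, put $\alpha_v=(-1)^{U_v}\phi'_v+\pi\big(a_v+\sum_{u\sim v}U_u\big)$, and record $(a,y)$. This amounts to applying $K_UZ^a$ before the pattern. We call $a$ the *shift*.
- **Test round.** Draw a path $S$ uniformly. Put $\alpha_v=\pi/2$ where $K_S$ has a $Y$, and $\alpha_v=0$ elsewhere. Record $S$ and the measured value $z=\pm1$ of $K_S$.

### 2.2 Remote state preparation

An ion emits a photon, ideally in the joint state $(|00\rangle+|11\rangle)/\sqrt2$. For every attempt the client draws a fresh uniform $\theta_v\in\Theta$ and measures $\sigma(-\theta_v)$. If exactly one detector clicks, it announces a herald and stores the outcome $m_v$.

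### 2.3 Cutoff time

The server uses two ions. One holds vertex $v$ while the other makes attempts for vertex $v+1$. After $k_{\max}=60$ failed attempts, the round is abandoned and restarted with fresh randomness. This corresponds to the cutoff of half a coherence time in [1]. Only completed rounds are counted.

### 2.4 Graph formation

We work in the Hadamard-rotated frame, in which $Z$ is the ion's physical $\sigma_x$ and $X$ is its physical $\sigma_z$. The Bell state is invariant under $H\otimes H$, so this choice only changes the client's waveplate settings.

The native Mølmer–Sørensen gate is then
$$e^{-i\pi Z\otimes Z/4}\propto CZ\,[Z(\pi/2)\otimes Z(\pi/2)] .$$
The server applies it as soon as vertex $v+1$ is heralded. The local phases are absorbed into the measurement angles, so graph formation needs no single-qubit gates.

### 2.5 Server measurements and output

The client sends $\delta_v=\theta_v+\alpha_v$. Directly after the gate $(v,v+1)$, the server measures $\sigma(\delta_v+\deg(v)\pi/2)$ on vertex $v$, using one native rotation and a readout. It returns the outcome $b_v$ and reuses the ion. The client sets $s_v=b_v\oplus m_v$.

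The angle $\delta_v$ arrives in time, because $b_{v-1}$ is sent before the attempts for vertex $v+1$ begin. Only the last vertex needs an extra round trip.

After $N$ rounds the client computes, for each path,
$$\hat\lambda_S=\frac{2M}{N}\sum_{\text{tests of }S}z,\qquad \hat y_S=\frac2N\sum_{\text{computation rounds}}y\,\chi_S(a).$$
It aborts if some $|\hat\lambda_S|$ is below a preset $\lambda_0>0$. Otherwise it outputs
$$\hat f=\sum_S\hat y_S/\hat\lambda_S ,\tag{2}$$
or the sign of $\hat f$ for a decision problem.

### 2.6 Parameter sets

All hardware values come from Tables I and II of [1].

**Link.** A photon arrives with probability $\eta=0.1325\times0.1$. Each detector has dark count probability $q=2\times10^{-4}$. The herald probability is therefore $p_h=(1-q)[\eta+2q(1-\eta)]>0.01364$. An attempt, including the round trip, lasts at most $t_0=0.502$ ms.

**Preparation.** Emission gives a Werner state of fidelity $F_0=0.974$, and a false herald leaves the ion maximally mixed. We count the three waveplate errors ($10^{-3}$ each) and the crosstalk ($10^{-4}$) as outcome flips, with total probability $0.0031$. The prepared Bloch vector then has length
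$$g_0=\frac{4F_0-1}{3}\cdot\frac{\eta}{\eta+2q(1-\eta)}\cdot0.9938>0.93159 .$$

**Gates.** Each gate is followed by depolarising noise, which includes decoherence during the gate. The depolarising parameters are $g_1=2F_1-1=0.98$ for a rotation and $g_2=(4F_2-1)/3=14/15$ for the entangling gate. Neither exceeds the probability of no imperfection assigned in [1]. Since fidelity conventions vary, we also treat a harsher reading of $F_2=0.95$, in which each of the two ions is depolarised with probability $0.1$.

**Memory.** Waiting for a time $t$ rotates an ion about its physical $z$ axis by a centred Gaussian angle of variance $4t^2/\tau^2$, with $\tau=62$ ms. Angles within a round are jointly Gaussian with arbitrary correlations, which covers the collective dephasing of [1]. Different rounds are independent.

Like [1], we include no cooling time, basis-switching time or disturbance of one ion by operations on the other.

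### 2.7 Error tolerance and requirements

Security does not rely on the server's noise model. We make the usual assumption that the client performs qubit measurements whose loss and noise do not depend on the basis, so that both can be attributed to the server. The server may act arbitrarily across rounds and may abandon a round at any time.

**Lemma 1.** *For every server there are random sets $e_1,\dots,e_N\subseteq V$, independent of $\phi$ and of the client's choices of round type, test and shift, with the following property. Given these sets, the records are distributed as if round $i$ were run noiselessly on $Z^{e_i}|G\rangle$. Moreover, the joint state of the server and the test records does not depend on $\phi$.*

For independent, identically distributed rounds, put $\lambda_S=\mathbb E\chi_S(e_i)$ and $\lambda_*=\min_S|\lambda_S|$, the minimum being over paths. This quantity replaces the test failure rate as the figure of merit.

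We use composable security in the sense of [18]. The ideal resource leaks only public parameters and lets the server force an abort. Otherwise it hands the client the correct answer to the decision problem.

## 3 Results and discussion

**Theorem 1 (self-calibrating verification).** *Let $0<\Delta\le1$. For every server, the probability that the client accepts and $|\hat f-f(\emptyset)|\ge\Delta$ is at most*
$$\epsilon_{\rm sec}=2^M\exp\!\Big(-\frac{N\Delta^2\lambda_0^2}{8M+4M\Delta\lambda_0/3}\Big).\tag{3}$$
*With $\Delta=1-2p$, the decision protocol is $\epsilon_{\rm sec}$-composably secure against the server.*

*Suppose that for each path the mean of $\chi_S(e_i)$, given the earlier rounds, keeps one sign and has modulus at least $\lambda>\lambda_0$. Then the client aborts with probability at most*
$$\epsilon_{\rm ab}=M\exp\!\Big(-\frac{N(\lambda-\lambda_0)^2}{4M+2(2M+1)(\lambda-\lambda_0)/3}\Big).\tag{4}$$

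The noise may thus be unknown, drifting and correlated between rounds. For $n=5$ and $\lambda_0=\lambda/2$, both errors are at most $\epsilon$ once
$$N\ge174\,(\Delta\lambda)^{-2}\ln(32/\epsilon).\tag{5}$$

**Theorem 2 (the baseline suffices).** *For $n=5$, the honest server of section 2 satisfies, for every path,*
$$\lambda_S\ge e^{-16t_0^2/\tau^2}\,g_2^4\,(g_0g_1)^{|S|}\Big(\frac{1+\gamma}{2}\Big)^{|S|-1}\gamma^{\,5-|S|},\tag{6}$$
*where*
$$\gamma=\exp\Big(-\frac{2t_0^2}{\tau^2k_{\max}}\sum_{k=1}^{k_{\max}}(k+1)^2\Big).$$
*Equality holds if there is no dephasing, or if $g_0g_1g_2=0$. At the baseline, $\lambda_*\ge0.347$, and a completed round takes at most $0.83$ s on average. Under the harsher gate noise, (6) holds with $g_2=0.81$ and gives $\lambda_*\ge0.197$.*

Substituting into (3) and (4) gives Table 1. The first row is the task of [1]. The last row is harder, since the protocol of [6] would tolerate only 12.5% failed tests there.

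| Case | $\lambda$ | $\lambda_0$ | Rounds | Mean time |
|---|---|---|---|---|
| Baseline, $p=0$ | 0.347 | 0.207 | 17,000 | < 4 h |
| Harsher gate noise, $p=0$ | 0.197 | 0.118 | 51,000 | < 12 h |
| Baseline, $p=1/3$ | 0.347 | 0.282 | 80,000 | < 19 h |

*Table 1. Sufficient resources over 50 km for $\epsilon_{\rm sec},\epsilon_{\rm ab}<10^{-6}$.*

In the terms of [1], all five improvement factors equal 1, so the hardware cost takes its smallest possible value. This is consistent with the simulation in [1], because we have changed both the protocol and the server's schedule.

A lower bound must exclude clients that simply calculate this small computation themselves. Call a client *black-box* if it uses $\phi$ only in computation rounds and keeps only $(a,y)$ from them. It may choose its shifts adaptively and run any tests that do not depend on $\phi$. Our protocol and those of [6, 11, 13] use computation rounds in this way.

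**Theorem 3 (optimality).** *Let the server's rounds be independent and identically distributed. Suppose that a black-box client, after $N$ rounds, outputs the correct answer with probability at least $1-\epsilon$ for every computation with $p=0$. Then*
$$(1-\lambda_*^2)^N\le4\epsilon .$$

Verification with small error is therefore possible exactly when $\lambda_*>0$. For $\lambda_*$ bounded away from 1, it needs $\Omega(\lambda_*^{-2}\ln(1/\epsilon))$ rounds, matching (5) up to a constant. Together with Theorem 2, this gives the requirements in Table 2.

| Parameter | Required in [1] | Sufficient here (baseline) | Sufficient as sole imperfection | Absolute limit |
|---|---|---|---|---|
| Server efficiency | 0.393 | 0.1325 | $>0$ | $>0$ |
| Single-qubit fidelity | 0.997 | 0.99 | 0.905 | $>1/2$ |
| Entangling fidelity | 0.988 | 0.95 | 0.826 | $>1/4$ |
| Emission fidelity | 0.982 | 0.974 | 0.857 | $>1/4$ |
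| Coherence time | 124 ms | 62 ms | 43 ms | $>0$ |

*Table 2. Hardware requirements. Both "sufficient" columns give $\lambda_*\ge0.347$ in (6), and hence 17,000 rounds. All absolute limits may be approached simultaneously, at a diverging cost.*

The 25% criterion cannot be raised as a condition on the failure rate alone. A server that randomises its last outcome fails exactly 25% of the tests of [6] and has $\lambda_*=0$. The failure rate does not distinguish that server from an ion trap whose noise can be undone.

The number of paths grows exponentially with $n$, so estimator (2) suits small graphs. Self-calibration is also possible at a cost that does not grow with the graph.

**Theorem 4 (larger graphs).** *Fix $d\ge1$, $\kappa\in(0,\frac12]$, $\Delta\in(0,1]$, and a function $\psi(k)$ that decays faster than every exponential. There is a constant $A$ with the following property. For every graph of maximum degree $d$, every pattern with angles in $\Theta$ and output $\pm1$, and every $\epsilon<1/2$, the protocol of Appendix A uses at most $A\ln(1/\epsilon)$ rounds, and:*

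1. *For every server, the probability of accepting with $|\hat f-f(\emptyset)|\ge\Delta$ is at most $\epsilon$. With $\Delta=1-2p$, the decision protocol is $\epsilon$-composably secure against the server.*
2. *The abort probability is at most $\epsilon$ if every round, given the earlier ones, satisfies $\Pr[e_i=\emptyset]\ge\frac12+\kappa$ and $\Pr[|e_i|\ge k]\le\psi(k)$ for all $k$.*

The tail condition is what we mean by local noise. Suppose that $e_i$ is a sum of independent faults, each on at most $\ell$ vertices, with at most $\Lambda$ faults expected. A union bound then gives $\psi(k)=\Lambda^j/j!$ with $j=\lceil k/\ell\rceil$.

For such noise and $p=1/3$, Theorem 4 doubles the tolerance (1) from $1/4$ to $1/2$. Unlike [11], it reaches any fixed accuracy at a fixed noise level, and unlike [13] it needs no reference model. The value $1/2$ is optimal for black-box clients, because the server that randomises its last outcome has $\Pr[e_i=\emptyset]=1/2$. Our constant $A$ is far too large for practical use, and Table 1 does not rely on this theorem.

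## 4 Methods

We use two standard inequalities for martingale differences $W_1,\dots,W_N$.

- If $W_i\le b$ and the conditional variances are at most $\nu$, then $\Pr[\sum W_i\ge Nx]\le\exp[-Nx^2/(2\nu+2bx/3)]$ (Freedman [21]).
- If each $W_i$ conditionally lies in an interval of length $l$, the same probability is at most $\exp(-2Nx^2/l^2)$ (Hoeffding–Azuma [22]).

### 4.1 Client apparatus modelling

*Proof of Lemma 1.* We delay the client's measurements, as in [18, 20]. They commute with the server's operations, so photon $v$ may be left unmeasured until $\delta_v$ is due.

Since $\theta_v$ is uniform and independent of $\alpha_v$, the client may equally draw $\delta_v$ uniformly and measure $\sigma(\alpha_v-\delta_v)$. No message now depends on a measurement outcome or a secret choice. All measurements and secret choices can therefore be postponed until the interaction has ended.

The value $(-1)^{s_v}$ is the result of measuring
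$$(-1)^{b_v}\sigma(\alpha_v-\delta_v)=Z(\delta_v+\pi b_v)^\dagger\,\sigma(\alpha_v)\,Z(\delta_v+\pi b_v).$$
So the client may first apply the publicly known rotations $Z(\delta_v+\pi b_v)$ and then measure $\sigma(\alpha_v)$. After the rotations it holds $N$ registers of $n$ qubits, whose joint state with the server is independent of its secrets. With an ideal server, each register is in the state $|G\rangle$.

In a computation round, the uniformly random $K_U$ dephases the register in the basis $\{Z^e|G\rangle\}$. In a test round only values of stabilisers are recorded, and this dephasing leaves their distribution unchanged. We may thus measure every register in that basis first, which defines the $e_i$.

Finally, $\phi$ enters only through operations on the registers of computation rounds. Tracing these out proves the last claim. ∎

The proof applies to any graph, and to shifts that depend on earlier test records. It also allows dummy qubits, for which the client measures $Z$ and sends a uniform $\delta_v$, because $Z$ commutes with the rotations.

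### 4.2 Estimation method

**Lemma 2.** *On the line, $f(a)=\sum_Sc_S\chi_S(a)$, where the sum runs over paths and $\sum_Sc_S^2\le1$. For every path $S$ and either sign, some angles give $f=\pm\chi_S$.*

*Proof.* The shift $a$ adds $\pi a_v$ to $\phi_v$, and measuring a vertex at angle $\phi$ applies $HZ(-\phi)$ to the logical qubit [23]. On the Bloch sphere, therefore,
$$f(a)=\hat x^{T}R_nHR_{n-1}H\cdots HR_1\hat x .$$
Here $H$ exchanges $\hat x$ and $\hat z$ and negates $\hat y$, and $R_v$ rotates about $\hat z$ by $-\phi_v-\pi a_v$.

Write $R_v=P+(-1)^{a_v}R'_v$, where $P$ projects onto $\hat z$ and $R'_v$ acts in the $xy$ plane. Expand the product, letting $S$ collect the vertices where $R'_v$ is chosen. Since $P\hat x=0$, $\hat x^TP=0$ and $PHP=0$, only paths contribute. Parseval's identity and $|f|\le1$ give $\sum c_S^2\le1$.

Given a path $S$, choose multiples of $\pi/2$ as follows. At $v\in S$, rotate the vector to $\hat y$ if $v+1\in S$, and to $\hat x$ otherwise. Only the term $S$ survives, with $c_S=1$. Adding $\pi$ to $\phi_n$ reverses its sign. ∎

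*Proof of Theorem 1.* Condition on $e_1,\dots,e_N$, so that the rounds are independent. Put $D_S=\hat y_S-c_S\hat\lambda_S$. As $f(\emptyset)=\sum c_S$, acceptance implies
$$|\hat f-f(\emptyset)|=\Big|\sum_S\frac{D_S}{\hat\lambda_S}\Big|\le\frac1{\lambda_0}\max_{r\in\{\pm1\}^M}\sum_Sr_SD_S .$$

Fix $r$. Then $\sum_Sr_SD_S=N^{-1}\sum_iW_i$, where
$$W_i=\begin{cases}2y\sum_Sr_S\chi_S(a)&\text{in a computation round,}\\ -2Mr_Sc_S\chi_S(e_i)&\text{in a test of }S.\end{cases}$$
By Lemma 2,
$$\mathbb E[y\chi_S(a)]=\mathbb E_a[f(a+e_i)\chi_S(a)]=c_S\chi_S(e_i).$$
The two kinds of round thus have opposite means $\pm2\sum_Sr_Sc_S\chi_S(e_i)$. Hence $\mathbb EW_i=0$, **whatever error the server chose**.

Also $|W_i|\le2M$. The second moment is $4M$ in a computation round, by orthogonality of the $\chi_S$, and $4M\sum c_S^2\le4M$ in a test round. Freedman's inequality with $x=\Delta\lambda_0$ and a union bound over $r$ give (3).

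For composability, let the simulator run the client with $\phi=0$ and pass its abort decision to the ideal resource. That decision depends only on test records. By Lemma 1, its joint state with the server is the same in the real and ideal settings. The two settings differ only when the real client accepts a wrong sign. Their trace distance is therefore at most the probability of that event, which (3) bounds.

For (4), $\hat\lambda_S$ is an average of the variables $2Mz\,\mathbf 1[\text{test of }S]$. Given the past, each has second moment $2M$ and a mean of fixed sign and modulus at least $\lambda$. Each differs from its mean by at most $2M+1$. Apply Freedman's inequality with $x=\lambda-\lambda_0$ and sum over paths. ∎

### 4.3 Trapped-ion modelling

*Proof of Theorem 2.* By Lemma 1, $\lambda_S$ is the mean result of a test of $S$.

In our frame, dephasing is a rotation about $X$. Vertex $v\ge2$ acquires an angle $\beta'_v$ before its first gate, during a time at most $t_0$. Set $\beta_1'=0$. Each vertex also acquires an angle $\beta_v$ while waiting for its successor or, for $v=5$, for $\delta_5$. This wait is at most $(k_v+1)t_0$ for $v\le4$, where $k_v$ counts the attempts for vertex $v+1$. It is at most $2t_0$ for $v=5$.

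*Expansion.* Fix these angles and propagate the measured observable backwards in time. Give a single-qubit operator type 1 if it lies in $\mathrm{span}\{X,Y\}$, and type 0 if it lies in $\mathrm{span}\{I,Z\}$. For operators $O,O'$ of types $x,x'$,
$$CZ\,(O\otimes O')\,CZ=OZ^{x'}\otimes Z^xO' .$$

At gate $(v,v+1)$, vertex $v$ has type $S_v$, since it is measured directly afterwards. Split the observable according to the type $x_{v+1}$ of the other vertex at this gate, and put $x_1=1$. Each choice of $(x_2,\dots,x_5)$ gives a product over vertices, which depolarising noise multiplies by a constant. We average each factor over its own $\theta_v$ and $m_v$.

A vertex outside $S$ then starts maximally mixed. For a vertex in $S$, after absorbing the sign $(-1)^{m_v}$, only the equatorial part of the operator contributes. It is evaluated on $g_0\mathbf n(\theta_v)$, where $\mathbf n(\theta)=(\cos\theta,\sin\theta)$.

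On the equatorial plane the two dephasing rotations act as $\mathrm{diag}(1,\cos\beta'_v)$ and $\mathrm{diag}(1,\cos\beta_v)$. The gates rotate this plane by multiples of $\pi/2$. Relative to the noiseless evolution, a vertex $v\in S$ with $x_v=1$ therefore sees one of the diagonal matrices
$$B_v=\mathrm{diag}(1,\cos\beta'_v\cos\beta_v)\quad\text{or}\quad B_v=\mathrm{diag}(\cos\beta_v,\cos\beta'_v).$$

*Only $x=S$ contributes.* Otherwise take the least $v$ with $x_v\ne S_v$.

- If $v-1\in S$, the wrong power of $Z$ from the right turns the operator on $v-1$ by a quarter turn. Its factor is proportional to $\mathbf n(\theta)^TB_{v-1}\mathbf n(\theta+\pi/2)$, which averages to zero over $\Theta$.
- If $v-1\notin S$, both its neighbours are in $S$, so $x_v=0$. Vertex $v-1$ receives a $Z$ from the left only. Its operator is traceless, so its factor is zero.

*The term $x=S$.* This term equals 1 without noise. A vertex outside $S$ carries $Z$ between its two gates and $I$ before them, so it contributes $\cos\beta_v$. A vertex in $S$ contributes $g_0g_1\operatorname{tr}B_v/2$.

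Every edge meets $S$, so every entangling gate contributes $g_2$. Under the harsher noise it contributes at least $0.9^2$. Thus
$$\lambda_S=g_2^4(g_0g_1)^{|S|}\;\mathbb E\prod_{v\in S}\frac{\operatorname{tr}B_v}{2}\prod_{v\notin S}\cos\beta_v .\tag{7}$$
The equality cases follow from (7).

*Averaging.* The product in (7) is a nonnegative combination of products of cosines. For centred, jointly Gaussian angles, averaging over independent signs and applying Jensen's inequality gives
$$\mathbb E\prod_j\cos\beta_j=\mathbb E_\pm\, e^{-\frac12\operatorname{Var}(\sum_j\pm\beta_j)}\ge\prod_je^{-\frac12\operatorname{Var}\beta_j}.$$

Given the waiting times, we may therefore replace each cosine by $e^{-2t^2/\tau^2}$, where $t$ is the corresponding wait. For $c,c'\in[0,1]$, both $(1+cc')/2$ and $(c+c')/2$ are at least $c'(1+c)/2$. The four herald waits and the final wait together then cost a factor no smaller than $e^{-16t_0^2/\tau^2}$.

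In a completed round, $k_1,\dots,k_4$ are independent, with decreasing probabilities on $\{1,\dots,k_{\max}\}$. Replacing their distribution by the uniform one lowers the mean of $e^{-2(k_v+1)^2t_0^2/\tau^2}$. By Jensen's inequality, this mean is at least $\gamma$. This proves (6).

*Numbers.* Since $\sum_{k=1}^{60}(k+1)^2=77530$, we have $\gamma>0.844$. Also $g_0g_1>0.9129$, $g_2^4>0.7588$ and $e^{-16t_0^2/\tau^2}>0.9989$. For $|S|=5,4,3$, the right side of (6) exceeds $0.3472$, $0.348$ and $0.349$ respectively. With $g_2=0.81$, all three exceed $0.197$.

*Time.* A vertex arrives within the cutoff with probability $\xi=1-(1-p_h)^{60}>0.56$. One try at a round yields $\sum_{j=0}^4\xi^j$ heralds on average and completes with probability $\xi^4$. By Wald's identity, a completed round takes $\sum_{j=0}^4\xi^{-j}<21.84$ heralds on average, at $1/p_h$ attempts each.

The gate, rotation and readout last 107, 12 and 100 μs. Together with the final round trip, they add less than 1 ms per herald. The mean time is thus below $21.84\,(t_0/p_h+1\text{ ms})<0.83$ s. ∎

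### 4.4 Minimal requirements

*Proof of Theorem 3.* We use a two-point argument, as is common for error mitigation [19]. Choose a path with $|\lambda_S|=\lambda_*$ and the two computations with $f=\pm\chi_S$ from Lemma 2. Both have $p=0$, and their answers are opposite.

Let $P_\pm$ be the distributions of the client's data. Given the past, a test has the same distribution in both cases. A computation round returns $y$ with mean $\pm\lambda_S\chi_S(a)$, and these two distributions have Bhattacharyya overlap $\sqrt{1-\lambda_*^2}$. By induction over the rounds,
$$\sum\sqrt{P_+P_-}\ge(1-\lambda_*^2)^{N/2}.$$

Correctness in both cases implies $\sum\min(P_+,P_-)\le2\epsilon$. By the Cauchy–Schwarz inequality,
$$\Big(\sum\sqrt{P_+P_-}\Big)^2\le\sum\min(P_+,P_-)\sum\max(P_+,P_-)\le4\epsilon .\qquad∎$$

## 5 Future work

The times in Table 1 hold within the model of section 2.6. An experiment will add cooling, basis switching and crosstalk between the ions. These affect the running time, and the quantities $\lambda_S$ needed to predict it can be measured directly.

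We have not optimised the cutoff or the fraction of test rounds. The constant between (5) and Theorem 3 is also large, so shorter runs may well be possible.

For larger graphs, the main open problem is to reduce the constant in Theorem 4 to a practical size. It is also open whether its tail condition can be dropped.

## References

[1] J. van Dam, G. Avis, Tz. B. Propp, F. Ferreira da Silva, J. A. Slater, T. E. Northup and S. Wehner, Quantum Sci. Technol. **9**, 045031 (2024); arXiv:2403.02656.

[2] A. Broadbent, J. Fitzsimons and E. Kashefi, Proc. FOCS 2009, 517.

[3] T. Morimae and K. Fujii, Phys. Rev. A **87**, 050301 (2013).

[4] J. F. Fitzsimons and E. Kashefi, Phys. Rev. A **96**, 012303 (2017).

[5] M. Hayashi and T. Morimae, Phys. Rev. Lett. **115**, 220502 (2015).

[6] D. Leichtle, L. Music, E. Kashefi and H. Ollivier, PRX Quantum **2**, 040302 (2021).

[7] T. Kapourniotis, E. Kashefi, D. Leichtle, L. Music and H. Ollivier, arXiv:2206.00631.

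[8] P. Drmota *et al.*, Phys. Rev. Lett. **132**, 150604 (2024).

[9] J. van Dam, M. van Hooft and S. D. C. Wehner, arXiv:2606.28139.

[10] J. Cai, R. Fleur, B. Tissot, W. Löffler and Tz. B. Propp, arXiv:2610.06247.

[11] B. Yang, E. Kashefi and H. Ollivier, arXiv:2510.08548.

[12] A. Saha and H. Ollivier, arXiv:2603.30015.

[13] B. Yang, E. Kashefi and H. Ollivier, arXiv:2607.25704.

[14] T. Kapourniotis, E. Kashefi, D. Leichtle, L. Music and H. Ollivier, arXiv:2303.08865.

[15] E. van den Berg, Z. K. Minev and K. Temme, Phys. Rev. A **105**, 032620 (2022).

[16] H. Xie, N. Yoshioka, K. Tsubouchi and Y. Li, arXiv:2504.12864.

[17] S. T. Flammia and R. O'Donnell, Quantum **5**, 549 (2021).

[18] V. Dunjko, J. F. Fitzsimons, C. Portmann and R. Renner, Proc. ASIACRYPT 2014, 406.

[19] R. Takagi, H. Tajima and M. Gu, Phys. Rev. Lett. **131**, 210602 (2023).

[20] F. Wiesner, J. Eisert and A. Pappa, arXiv:2506.21988.

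[21] D. A. Freedman, Ann. Probab. **3**, 100 (1975).

[22] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963); K. Azuma, Tôhoku Math. J. **19**, 357 (1967).

[23] V. Danos, E. Kashefi and P. Panangaden, J. ACM **54**(2), 8 (2007).

## Appendix A: Formal protocol for larger graph states

The client samples errors in its tests and replays them as shifts in later computation rounds. One test reveals only part of an error, so the samples carry signed weights.

We work with signed measures on the subsets of $V$. Let $[e]$ be the unit mass at $e$. Multiply measures by $[e][e']=[e+e']$ and write $1=[\emptyset]$. The $\ell_1$ norm $\|\cdot\|$ is submultiplicative. Put $\langle h,F\rangle=\sum_eh(e)F(e)$.

**Tests.** Draw $S\subseteq V$ uniformly. Make the vertices outside $S$ dummies. Measure $v\in S$ in $X$ if it has an even number of neighbours in $S$, and in $Y$ otherwise.

For each connected component $D$ of the subgraph induced by $S$, the stabiliser $K_D$ is a signed product of measured operators. The client therefore learns $\chi_D(e)$. Call $D$ *odd* if $\chi_D(e)=-1$. There are at most $|e|$ odd components.

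**Lemma 3.** *Let $w\ge1$ and $\Gamma=[2^{d+4}(d^2+3)^4]^w$. From one test the client can compute a signed measure $Q$ such that $\|Q\|\le\Gamma$ always, and $\mathbb EQ=[e]$ whenever $|e|\le w$.*

*Proof.* Let $\bar D$ denote $D$ together with its neighbours. Call $D$ *visible* if $S\cap\bar D=D$. This has probability $2^{-|\bar D|}$. A visible set is a union of components, so its value $\chi_D(e)$ is known. For nonempty $C$, define
$$E_C=2^{-|C|}\sum_{D\subseteq C,\ D\text{ visible}}(-1)^{|D|}\,2^{|\bar D|}\,\big(\chi_D(e)-1\big).$$
Since $\sum_{D\subseteq C}(-1)^{|D|}=0$,
$$\mathbb EE_C=\prod_{v\in C}\frac{1-\chi_{\{v\}}(e)}{2}=\mathbf 1[C\subseteq e].$$

Let $G^2$ join vertices at distance at most two. Split a set $T$ into its connected components in $G^2$, called clusters. Let $E'_T$ be the product of $E_C$ over these clusters, with $E'_\emptyset=1$. The sets $\bar C$ of different clusters are disjoint, so the factors are independent and $\mathbb EE'_T=\mathbf 1[T\subseteq e]$.

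Set $Q=0$ if there are more than $w$ odd components. Otherwise set
$$Q=\sum_{|T|\le w}E'_T\prod_{v\in T}\big([\{v\}]-1\big).$$
If $|e|\le w$, the first case never occurs, and $\mathbb EQ=\prod_{v\in e}[\{v\}]=[e]$.

For the norm, mark one vertex in each odd component. Without marks, $Q=1$. Otherwise, link the at most $w$ marks in a chain. Adding these links to $G^2$ gives a graph of degree at most $d^2+2$.

If $E'_T\ne0$, every cluster of $T$ contains an odd component and hence a mark. So $T$ and the marks together form a connected set of at most $2w$ vertices. This set is traced by a walk of $4w$ steps, with pauses allowed, from the first mark. Allowing for which marks lie in $T$, at most $2^w(d^2+3)^{4w}$ sets $T$ contribute.

For each of them, $|E'_T|\le2^{(d+2)w}$, and the product over $v\in T$ has norm at most $2^w$. Multiplying these bounds gives $\Gamma$. ∎

**Constants.** Choose $J$ with $(1-\kappa/2)^J\le\Delta/4$. For an integer $k\ge1$, put
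$$w=(d+1)k,\qquad L=1+2\Gamma,\qquad \omega=\min\Big\{\frac\kappa8,\frac{\Delta}{8JL^J}\Big\},\qquad \zeta=\frac{2^{-w}\omega}{6L}.$$
Since $1/\zeta$ grows only exponentially in $k$, we can fix $k$ with $\psi(k)\le\zeta$. Let $R=\lceil\zeta^{-2}\ln(10J/\epsilon)\rceil$. None of these numbers depends on the size of the graph.

**Protocol.** Start with $h_0=1$. For each phase $j=1,\dots,J$:

1. Run $R$ rounds, each a test or a computation round with probability $1/2$.
2. In a computation round, draw the shift $a$ with probability $|h_{j-1}(a)|/\|h_{j-1}\|$. Give the output $y$ the weight $\|h_{j-1}\|\operatorname{sgn}h_{j-1}(a)$. If $h_{j-1}=0$, use any shift and weight zero. Let $\hat f_j$ be $2/R$ times the sum of the weighted outputs.
3. Let $\hat\mu_j$ be $2/R$ times the sum of the measures $Q$ from the tests. Put $h_j=h_{j-1}(1-\hat\mu_j)$.
4. Flag every test with at least $k$ odd components.

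At the end, accept if every phase has $\hat\mu_j(\emptyset)\ge(1+\kappa)/2$ and at most $2\zeta R$ flags. Output $\hat f=\sum_j\hat f_j$.

## Appendix B: Security for larger graph states

*Proof of Theorem 4.* The protocol uses $JR\le A\ln(1/\epsilon)$ rounds, for a constant $A$ depending only on $d,\kappa,\Delta$ and $\psi$.

*Concentration.* Condition on all the errors $e_i$, and let $\mu_j$ be their empirical distribution in phase $j$. Given also the earlier phases, the three functions
$$\mathbf 1[e=\emptyset],\qquad \langle h_{j-1}[e],f\rangle,\qquad \Big\langle h_{j-1}[e]\prod_{i>j}(1-\mu_i),\,f\Big\rangle\tag{8}$$
are fixed. Since $\|1-\hat\mu_i\|\le L$ and $\|1-\mu_i\|\le2\le L$, they are bounded by $B=1$, $L^{J-1}$ and $L^{J-1}$ respectively.

By Hoeffding's inequality, each of the following five statements fails with probability at most $2e^{-R\zeta^2}$:

- for each function $F$ in (8), $\langle\hat\mu_j,F\rangle$ is within $\omega B$ of its mean;
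- $\hat f_j$ is within $\omega L^{J-1}$ of its mean $\langle h_{j-1}\mu_j,f\rangle$;
- the fraction of flagged rounds is within $\zeta$ of its mean.

All of them hold in all phases, except with probability $\epsilon$. Assume this, and assume that the client accepts.

*Large errors are rare.* An error with $|e|>w$ contains $k$ pairwise nonadjacent vertices. In a test, all of them are singleton components with probability at least $2^{-(d+1)k}=2^{-w}$. Such a round is thus flagged with probability at least $2^{-w-1}$.

The mean flagged fraction is at most $3\zeta$. So these rounds make up at most a fraction $6\cdot2^w\zeta=\omega/L$ of each phase. By Lemma 3, $\|\mathbb E\hat\mu_j-\mu_j\|\le(\Gamma+1)\omega/L\le\omega$. Hence
$$|\langle\hat\mu_j-\mu_j,F\rangle|\le2\omega B\tag{9}$$
for each function in (8).

*The remainder is small.* For the first function, (9) gives $\mu_j(\emptyset)\ge\frac12+\frac\kappa4$. Thus $\|1-\mu_j\|=2(1-\mu_j(\emptyset))\le1-\kappa/2$. Now
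$$h_J=\prod_j(1-\mu_j)+\sum_jh_{j-1}(\mu_j-\hat\mu_j)\prod_{i>j}(1-\mu_i).$$
Applying (9) to the third function gives $|\langle h_J,f\rangle|\le\Delta/4+2J\omega L^{J-1}$.

*The estimate is accurate.* Since $h_{j-1}-h_j=h_{j-1}\hat\mu_j$,
$$f(\emptyset)-\hat f=\langle h_J,f\rangle+\sum_j\big(\langle h_{j-1}\hat\mu_j,f\rangle-\hat f_j\big).$$
By (9) for the second function and the concentration of $\hat f_j$, each summand has modulus at most $3\omega L^{J-1}$. Therefore
$$|\hat f-f(\emptyset)|\le\Delta/4+5J\omega L^{J-1}<\Delta .$$
No step required the $\mu_j$ of different phases to resemble one another. Acceptance depends only on test records, so the simulator of section 4.2 applies. This proves part 1.

*Honest servers are accepted.* Under the hypothesis of part 2, a round is flagged with conditional probability at most $\psi(k)\le\zeta$. Its contribution $2Q(\emptyset)\mathbf 1[\text{test}]$ has conditional mean at least $\frac12+\kappa-\Gamma\zeta\ge\frac12+\kappa-\omega$.

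By the Hoeffding–Azuma inequality, except with probability $2Je^{-R\zeta^2}\le\epsilon$, every phase has at most $2\zeta R$ flags and
$$\hat\mu_j(\emptyset)\ge\tfrac12+\kappa-2\omega\ge(1+\kappa)/2 .$$
This proves part 2. ∎
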